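\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\diam}{diam}

\title[Local escape rates and large deviations]{Local escape rates and large deviations for $\phi$-mixing dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the formula for the local escape rate of a $\phi$-mixing measure to a large deviation principle for the number of visits to a shrinking hole. No rate of mixing is assumed. At non-periodic points the rate function is the Poisson one, and all return times can be coupled simultaneously with independent exponential variables. At periodic points it is the P\'olya--Aeppli one up to an explicit threshold, which cannot be improved. A mixing rate rules out a finite threshold if and only if it is superexponential along a subsequence. We also treat general null sets and metric balls.
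\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A typical orbit of length $t$ visits a hole $U$ about $t\mu(U)$ times. The escape rate measures how unlikely it is that there is no visit at all. This is one extreme case of a more general question: how unlikely is it to see half the expected number of visits, or ten times that number?

For small holes the extreme case is well studied. The escape rate divided by $\mu(U)$ tends to $1$ at non-periodic points and to the extremal index $1-\vartheta$ at periodic points; see \cite{BY,KL,FP,BDT} for expanding maps. Haydn and Yang \cite[Theorem~1]{HY} proved this for $\phi$-mixing measures, assuming that $\phi$ decays like a sufficiently high power and that $\vartheta<\frac12$. Davis, Haydn and Yang \cite{DHY} allowed general null sets and $\phi(k)=\cO(k^{-p})$ with $p>1$. Shaabanian \cite{Sh} treated times which are powers of $1/\mu(U)$.

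The distribution of the number of visits has mostly been studied for $t$ of order $1/\mu(U)$, where it is asymptotically compound Poisson \cite{HV09,HV20,GHV}. Pointwise error bounds under $\psi$-mixing are in \cite{VA}. In the presence of a spectral gap, \cite{AFGV} obtains the limit law from the eigenvalue formula of \cite{KL}. For a fixed observable, Bryc \cite{Br} proved a large deviation principle under $\psi$-mixing or fast enough $\phi$-mixing, but $\phi$-mixing alone does not imply one \cite{BJV,BD}.

In this paper we show that $\phi$-mixing alone does suffice in the limit of small holes. We obtain the large deviations of the number of visits at all times with $t\mu(U)\to\infty$. The theorems of \cite{HY,DHY} on escape rates correspond to the value of our rate function at zero. An excess of visits is harder to control than a shortage, because it can be produced by rare pasts which favour long clusters. At non-periodic points we show that this has no effect. At periodic points it can lead to a phase transition, governed by a second index $\vartheta_*\ge\vartheta$. We determine which mixing rates exclude this transition.

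The results are stated in Section~2 and proved in Sections~3 and~4. Section~5 deals with metric balls. Section~6 contains examples, including the one which shows sharpness.

\section{Main results}

Let $T:\Omega\to\Omega$ preserve a probability measure $\mu$. Let $\cA$ be a finite or countable measurable partition, none of whose elements has full measure. Put $\cA^n=\bigvee_{j=0}^{n-1}T^{-j}\cA$ and write $A_n(x)$ for the element of $\cA^n$ containing $x$. We assume $\bigcap_nA_n(x)=\{x\}$.

\begin{definition}
The measure $\mu$ is \emph{left $\phi$-mixing} if there is a sequence $\phi(k)\searrow0$ with
$$
|\mu(A\cap T^{-n-k}B)-\mu(A)\mu(B)|\le\phi(k)\mu(A)
$$
for all $n,k$, $A\in\sigma(\cA^n)$ and $B\in\sigma(\bigcup_j\cA^j)$. It is \emph{right $\phi$-mixing} if this holds with $\phi(k)\mu(B)$ on the right, and \emph{$\psi$-mixing} if it holds with $\phi(k)\mu(A)\mu(B)$.
\end{definition}

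Throughout, $\mu$ is left or right $\phi$-mixing; if it is both, we fix one of the two.

The holes are sets $U_n\in\sigma(\cA^n)$ with $\mu_n=\mu(U_n)>0$, where $n$ runs through an infinite set of integers. They need not be nested. We regard $U_n$ as a set of words of length $n$. Let $U_n^j\in\sigma(\cA^j)$ be the set of their suffixes of length $j$ in the left mixing case, and of their prefixes of length $j$ in the right mixing case.

\begin{definition}
The holes are \emph{small} if $n\mu_n\to0$. They are \emph{thin} if
$$
\lim_{K\to\infty}\limsup_{n\to\infty}\sum_{j=K}^n\mu(U_n^j)=0 .
$$
\end{definition}

Since $\mu(U_n^j)$ decreases to $\mu_n$ as $j$ increases to $n$, thin holes are small. The neighbourhood systems in \cite[Theorem~1]{HY} are thin, because there $\mu(U_n^j)=\cO(j^{-\gamma'})$ with $\gamma'>1$. So are those in \cite{DHY}, when indexed by their depth, and so are cylinders (Lemma~\ref{l.thin}).

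We put $N_t=\sum_{j=1}^t\chi_{U_n}\circ T^j$ and write $\mu_{U_n}$ for $\mu$ conditioned on $U_n$. Let
$$
\alpha_k=\lim_{n\to\infty}\mu_{U_n}(N_{2n}=k-1),\qquad
\Lambda(z)=(z-1)\sum_{k\ge1}\alpha_kz^{k-1},
$$
where $0^0=1$. The limits always exist along a subsequence. For thin holes Lemma~\ref{l.thin} shows that they are the cluster parameters of \cite{HV20,DHY}. In particular $\alpha_1$ is the extremal index.

To define the second index we pass to a stationary process $(X_j)_{j\in\mathbb Z}$ with law $\PP$. In the left mixing case it is the two-sided extension of the process of $\cA$-names. In the right mixing case it is the time reversal of that process, and all words are read backwards. Let $\cF_t=\sigma(X_j:j\le t)$. By martingale convergence we have in both cases
\begin{equation}\label{e.mix}
|\PP(E\mid\cF_0)-\PP(E)|\le\phi(k)\quad\text{a.s., for }E\in\sigma(X_j:j>k).
\end{equation}
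Let $H_j=\{X_{j-n+1}\cdots X_j\in U_n\}$ and $N(s,t]=\sum_{s<j\le t}\chi_{H_j}$. The variable $N(0,t]$ has the same law as $N_t$, and we denote it by $N_t$ as well. Probabilities and expectations under the most favourable past are
$$
\PP^*(E)=\|\PP(E\mid\cF_0)\|_\infty,\qquad \EE^*Y=\|\EE(Y\mid\cF_0)\|_\infty .
$$
We define
$$
\vartheta_*=\inf_{k\ge1}\ \limsup_{n\to\infty}\PP^*(N_n\ge k)^{1/k},\qquad z_*=1/\vartheta_*\in[1,\infty].
$$
Thus $\vartheta_*$ is the probability per visit with which a favourable past can sustain a long cluster.

Unless stated otherwise, $t=t_n$ is an \emph{arbitrary} sequence of integers with $v=t\mu_n\to\infty$. The deviation events are
$$
D(a)=\begin{cases}\{N_t\le av\}&\text{if }0\le a<1,\\ \{N_t\ge av\}&\text{if }a\ge1.\end{cases}
$$

\begin{thm}\label{t.main}
Let $\mu$ be left or right $\phi$-mixing, and let $U_n$ be small holes for which the limits $\alpha_k$ exist.

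\noindent{\rm(i)} If $0\le z\le1$ or $1<z<z_*$, then
$$
\lim_{n\to\infty}\frac1v\log\int z^{N_t}\,d\mu=\Lambda(z).
$$

\noindent{\rm(ii)} If the holes are thin, then $z_*>1$. Whenever $z_*>1$, we have $a_*:=\lim_{z\nearrow z_*}z\Lambda'(z)>1$, and for $0\le a<a_*$
$$
\lim_{n\to\infty}\frac1v\log\mu(D(a))=-I_*(a),\qquad\text{where}\quad I_*(a)=\sup_{0<z<z_*}\big(a\log z-\Lambda(z)\big).
$$
\end{thm}

\begin{remark}
As $t_n$ is arbitrary, one may first take the upper or lower limit in $t$ and then let $n\to\infty$. The case $z=0$ therefore says that the localised escape rate equals $\alpha_1$. By passing to subsequences, only the existence of $\alpha_1$ is needed for this.

Consider the holes of \cite[Theorem~1]{HY}. As in the proofs there, we take shrinking to $x$ to include that $U_n\cap T^{-j}U_n=\varnothing$ for large $n$ whenever $T^jx\ne x$. If $x$ has minimal period $m$, Property~(5) of \cite{HY} gives $\mu((U_n\cap T^{-um}U_n)\setminus T^{-m}U_n)=o(\mu_n)$ for each $u\ge1$. Lemma~\ref{l.thin} then gives $\alpha_1=1$ at non-periodic points and $\alpha_1=1-\vartheta$ at periodic ones. So that theorem holds without a mixing rate, without a lower bound on $\mu_n$, and without the condition $\vartheta<\frac12$.
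\end{remark}

\begin{remark}
Smallness cannot be relaxed to $n\mu_n=\cO(1)$. There are sets of $(1+o(1))2^n/n$ binary words of length $n$ which no sufficiently long word avoids \cite{My}. For the $(\frac12,\frac12)$ Bernoulli measure their escape rate is infinite.
\end{remark}

Let $\tau(U)=\min\{j\ge1:U\cap T^{-j}U\ne\varnothing\}$. If $x$ is non-periodic, then $\tau(A_n(x))\to\infty$ because $\cA$ is generating. The same holds for holes which eventually lie in every $A_k(x)$.

\begin{thm}\label{t.nonper}
Let the holes be thin, with $\tau(U_n)\to\infty$.

\noindent{\rm(i)} We have $\Lambda(z)=z-1$ and $z_*=a_*=\infty$. Hence for every $a\ge0$
$$
\lim_{n\to\infty}\frac1v\log\mu(D(a))=-(a\log a-a+1).
$$

\noindent{\rm(ii)} Let $R_1,R_2,\dots$ be the times between consecutive visits to $U_n$ under $\mu_{U_n}$. There are $\epsilon_n\to0$ and couplings with independent exponential variables $\xi_1,\xi_2,\dots$ of mean one such that almost surely
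$$
|\mu_nR_k-\xi_k|\le\epsilon_n(1+\xi_k)\qquad\text{for all }k\ge1 .
$$
\end{thm}

\begin{remark}
Part~(ii) gives $\sup_k|e^{-\mu_nR_k}-e^{-\xi_k}|=\cO(\epsilon_n)$ with a deterministic constant. Other large deviation principles therefore transfer by exponential equivalence \cite[Section~4.2]{DZ}. For instance, the empirical measure of $\mu_nR_1,\dots,\mu_nR_k$ on $[0,\infty]$ obeys Sanov's theorem for the exponential law as $n,k\to\infty$ at any relative speed.
\end{remark}

\begin{thm}\label{t.per}
Let $x$ have minimal period $m$, let $U_n=A_n(x)$, and assume that $\vartheta=\lim_n\mu(U_n\cap T^{-m}U_n)/\mu_n$ exists. Then $\vartheta\le\vartheta_*<1$ and
$$
\Lambda(z)=\frac{(1-\vartheta)(z-1)}{1-\vartheta z},\qquad a_*=\frac{(1-\vartheta)^2\vartheta_*}{(\vartheta_*-\vartheta)^2},
$$
where $a_*=\infty$ if $\vartheta_*=\vartheta$. Let $I(a)=\sup_{0<z<1/\vartheta}(a\log z-\Lambda(z))$ be the P\'olya--Aeppli rate function.

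\noindent{\rm(i)} For every $a\ge1$ we have $-\frac1v\log\PP^*(D(a))\to I_*(a)$.

\noindent{\rm(ii)} For every $a\ge0$ all limit points of $-\frac1v\log\mu(D(a))$ lie in $[I_*(a),I(a)]$.

\noindent{\rm(iii)} If $\mu$ is $\psi$-mixing or $\liminf_k\phi(k)^{1/k}=0$, then $\vartheta_*=\vartheta$ and $I_*=I$.
\end{thm}

The functions $I_*$ and $I$ agree up to $a_*$. Beyond $a_*$ the function $I_*$ is affine with slope $\log z_*$, and $I_*<I$. Thus (i) identifies $a_*$ as the exact transition point for $\PP^*$ in every system. The next theorem shows that for $\mu$ itself neither the ranges in Theorem~\ref{t.main} nor the bounds in (ii) can be improved in general.

\begin{thm}\label{t.sharp}
Let $0<\vartheta<p<1$. There is a shift invariant measure on $\{0,1\}^{\mathbb N_0}$, both left and right $\phi$-mixing with $\phi(k)\le p^k$, for which the cylinders at $x=000\cdots$ satisfy $\mu_n=\vartheta^n$, $\vartheta_*=p$ and the following.

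\noindent{\rm(i)} If $z>z_*$, then $\frac1v\log\int z^{N_t}d\mu\to\infty$.

\noindent{\rm(ii)} If $v/n\to\infty$, then $-\frac1v\log\mu(D(a))\to I_*(a)$ for every $a\ge0$.

\noindent{\rm(iii)} For every $a>a_*$ there is a sequence $t_n$ with $v\to\infty$ along which $-\frac1v\log\mu(D(a))\to I(a)$.
\end{thm}

\begin{corollary}
Let $\Phi(k)>0$ decrease to zero. The limit $-\frac1v\log\mu(D(a))\to I(a)$ holds for all $a$, all $t_n$ and all pairs $(\mu,x)$ as in Theorem~\ref{t.per} with $\phi=\cO(\Phi)$, if and only if $\liminf_k\Phi(k)^{1/k}=0$.
\end{corollary}

Sufficiency is Theorem~\ref{t.per}. If the lower limit is positive, then $p^k=\cO(\Phi(k))$ for some $p\in(0,1)$, and Theorem~\ref{t.sharp}(ii) gives a counterexample.

\section{Proof of Theorem~\ref{t.main}}

We work with the process $(X_j)$. Stationarity gives
\begin{equation}\label{e.palm}
\mu_n\,\PP(N_s=k-1\mid H_0)=\PP(N_{s+1}\ge k)-\PP(N_s\ge k),
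\end{equation}
and the same identity holds for $\mu$. Hence the law of $N_s$ given $H_0$ is its law under $\mu_{U_n}$, also when time has been reversed.

By stationarity a bound on $\PP^*$ or $\EE^*$ can be used at any fixed time, and therefore at any stopping time. Stopping at the $k$th visit gives
\begin{equation}\label{e.sub}
\PP^*(N_s\ge k+l)\le\PP^*(N_s\ge k)\,\PP^*(N_s\ge l).
\end{equation}
The events $H_j$ with $j>2n$ involve only coordinates after $n$. So by \eqref{e.mix}
\begin{equation}\label{e.gap}
\PP^*(N(2n,2n+r]\ge1)\le r\mu_n+\phi(n).
\end{equation}

We begin with two lemmata on short returns.

\begin{lemma}\label{l.thin}
If the holes are thin, then
$$
\varepsilon(K):=\limsup_{n\to\infty}\PP^*(N(K,2n]\ge1)\longrightarrow0\qquad(K\to\infty),
$$
and $\vartheta_*<1$. Every sequence of cylinders $U_n\in\cA^n$ is thin.
\end{lemma}

\begin{proof}
Let $2K<j\le2n$ and $i=\min(j-K,n)$. On $H_j$ the $i$ symbols ending at position $j$ form a word of $U_n^i$. This condition involves only coordinates after $K$. We apply \eqref{e.mix} once, to the union of these conditions over $j$, and obtain
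$$
\PP^*(N(2K,2n]\ge1)\le\phi(K)+\sum_{i=K+1}^n\mu(U_n^i)+n\mu_n .
$$
Thus $\varepsilon(K)\to0$. Moreover $\limsup_n\PP^*(N_n\ge K+1)\le\varepsilon(K)<1$ for large $K$, so $\vartheta_*<1$.

Choose $k$ with $\beta=\max_{A\in\cA}\mu(A)+\phi(k)<1$. Looking only at every $(k+1)$st symbol shows that a $j$-cylinder has measure at most $\beta^{\lfloor j/(k+1)\rfloor}$, as in \cite{Ab}. This proves the last claim.
\end{proof}

\begin{lemma}\label{l.moment}
If the holes are small and $1\le y<z_*$, then $\limsup_n\EE^*y^{N_{\lfloor2/\mu_n\rfloor}}<\infty$.
\end{lemma}

\begin{proof}
Choose $\vartheta_*<b_0<b<1/y$. There is $k_0$ such that $\PP^*(N_n\ge k_0)\le b_0^{k_0}$ for large $n$. For such $n$, \eqref{e.sub} gives $\PP^*(N_n\ge k)\le b_0^{k-k_0}$ for all $k$. Hence
$$
\PP^*(N_{2n}\ge k)\le\sum_{i=0}^k\PP^*(N_n\ge i)\,\PP^*(N_n\ge k-i)\le(k+1)b_0^{k-2k_0}.
$$
Fix $k$ so large that the right side is at most $\delta:=b^k/3$, and put $s=\lfloor\delta/\mu_n\rfloor$. By \eqref{e.gap}, $\PP^*(N_s\ge k)\le2\delta+\phi(n)\le b^k$ for large $n$. Using \eqref{e.sub} again,
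$$
\EE^*y^{N_s}\le\sum_{j\ge0}y^{(j+1)k}b^{jk}<\infty ,
$$
and this bound does not depend on $n$. Finally $\EE^*y^{N_{s+s'}}\le\EE^*y^{N_s}\,\EE^*y^{N_{s'}}$, and a bounded number of intervals of length $s$ covers $(0,2/\mu_n]$.
\end{proof}

The next proposition is the main estimate. Opening a gap between two blocks is the method of \cite{GS,Ab} and \cite[Lemma~4]{HY}. To turn the resulting errors into relative errors we use the induction familiar from the Lov\'asz local lemma \cite{EL}. Put
$$
\Lambda_n(z)=(z-1)\,\EE(z^{N_{2n}}\mid H_0).
$$

\begin{proposition}\label{p.main}
Let the holes be small, and let $0\le z\le1$ or $1<z<z_*$. There are $C<\infty$ and $\epsilon_n\to0$ such that the following holds for large $n$. Let $B\in\cF_0$ have positive probability and put $Z(t)=\EE(z^{N_t}\mid B)$. If $Z(2n)\ge\frac12$, then
\begin{equation}\label{e.main}
\Big|\log\frac{Z(t)}{Z(2n)}-t\mu_n\Lambda_n(z)\Big|\le\epsilon_n(1+t\mu_n)\qquad\text{for all integers }t\ge2n .
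\end{equation}
Moreover $|Z(2n)-1|\le\epsilon_n$ if $B\in\cF_{-2n}$, and $1\le Z(2n)\le C$ if $z\ge1$.
\end{proposition}

\begin{proof}
Put $g=2n$, $S=\lfloor1/\mu_n\rfloor$ and $y=\max(1,z)$. We take $n$ large, so that $g\le S$. There are $q>1$ and $C\ge1$ with $\EE^*y^{qN_{2S}}\le C$. This is trivial if $y=1$, and follows from Lemma~\ref{l.moment} otherwise. With $\gamma=1-1/q$, H\"older's inequality gives for every event $E$
\begin{equation}\label{e.holder}
\EE^*(y^{N_{2S}}\chi_E)\le C\,\PP^*(E)^\gamma,\qquad \EE(y^{N_{2S}}\chi_E)\le C\,\PP(E)^\gamma .
\end{equation}
Let $\eta=C(g\mu_n+\phi(n))^\gamma$, which tends to zero. If $B\in\cF_{-g}$, then \eqref{e.gap} and \eqref{e.holder}, used at time $-g$, give $|Z(g)-1|\le\eta$. The bound for $z\ge1$ is immediate. We prove \eqref{e.main} in three steps.

\smallskip
\noindent\emph{Step 1: opening a gap.} For $0\le r\le S$ let $Y_{t,r}=z^{N(t+g,t+r]}$, so that $Y_{t,r}=1$ if $r\le g$. For $t\ge g$ we have
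$$
|z^{N_{t+r}}-z^{N_t}Y_{t,r}|\le z^{N_{t-g}}\,y^{N(t-g,t+S]}\,\chi_{\{N(t,t+g]\ge1\}} .
$$
Condition on $\cF_{t-g}$, which contains $B$. By \eqref{e.gap} and \eqref{e.holder},
\begin{equation}\label{e.open}
|Z(t+r)-\EE(z^{N_t}Y_{t,r}\mid B)|\le\eta Z(t-g).
\end{equation}
In particular $Z(t+g)\ge Z(t)-\eta Z(t-g)$. Suppose $\eta\le\frac14$. Then $Z(t-g)\le2Z(t)$ implies $Z(t)\le2Z(t+g)$. Since $Z(0)=1\le2Z(g)$, induction gives
\begin{equation}\label{e.lll}
0<Z(t-g)\le2Z(t)\qquad\text{for }t=g,2g,3g,\dots
\end{equation}

\smallskip
\noindent\emph{Step 2: using the gap.} The variable $Y=Y_{0,r}$ involves only coordinates after $n$, and $\EE^*Y^q\le C$. Integrating $\PP(Y>u\mid\cF_0)-\PP(Y>u)$ over $u$ gives
$$
|\EE(Y\mid\cF_0)-\EE Y|\le\eta':=\int_0^\infty\min\{\phi(n),Cu^{-q}\}\,du\longrightarrow0 .
$$
Also $|\EE Y-\EE z^{N_r}|\le\EE(y^{N_S}\chi_{\{N_g\ge1\}})\le\eta$. Now condition on $\cF_t$ in \eqref{e.open} and use \eqref{e.lll}. For positive multiples $t$ of $g$ and $0\le r\le S$ this yields
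\begin{equation}\label{e.ratio}
\Big|\frac{Z(t+r)}{Z(t)}-\EE z^{N_r}\Big|\le3\eta+\eta' .
\end{equation}

\smallskip
\noindent\emph{Step 3: a single block.} By stationarity, $\EE z^{N_{j+1}}-\EE z^{N_j}=\mu_n(z-1)\EE(z^{N_j}\mid H_0)$. Hence
$$
\EE z^{N_r}=1+\mu_n(z-1)\sum_{j=0}^{r-1}\EE(z^{N_j}\mid H_0).
$$
Fix $\delta\in(0,1)$ and let $r\le\delta/\mu_n$. Since $H_0\in\cF_0$, \eqref{e.gap} and \eqref{e.holder} show that the terms with $j\ge g$ differ from $\EE(z^{N_g}\mid H_0)$ by at most $C(\delta+\phi(n))^\gamma$. The other terms differ from it by at most $C$. Thus
$$
|\EE z^{N_r}-1-r\mu_n\Lambda_n(z)|\le C|z-1|\big(\delta(\delta+\phi(n))^\gamma+g\mu_n\big).
$$
Note that $|\Lambda_n(z)|\le C|z-1|$. We combine this with \eqref{e.ratio} and take logarithms. There is $C'$, independent of $\delta$, such that for small $\delta$ and $n\ge n(\delta)$
$$
\Big|\log\frac{Z(t+r)}{Z(t)}-r\mu_n\Lambda_n(z)\Big|\le C'\delta^{1+\gamma}
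$$
whenever $t$ is a positive multiple of $g$ and $r\le\delta/\mu_n$.

Let $s$ be the largest multiple of $g$ with $s\mu_n\le\delta$. Then $s\mu_n\ge\delta/2$ for large $n$. Any $t\ge g$ is reached from $g$ by steps of length $s$ and one shorter final step, in at most $1+2t\mu_n/\delta$ steps altogether. The left side of \eqref{e.main} is therefore at most $2C'\delta^\gamma(1+t\mu_n)+g\mu_n|\Lambda_n(z)|$. As $\delta$ is arbitrarily small and no constant depends on $B$ or $t$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
For later use we prove both limits with $\mu$ replaced by $\PP(\,\cdot\mid B_n)$, for any events $B_n\in\cF_{-2n}$ of positive probability.

(i) By Proposition~\ref{p.main} it suffices to show that $\Lambda_n(z)\to\Lambda(z)$. For $z<1$ this follows by dominated convergence, and for $z=1$ it is trivial. For $1<z<z_*$, Lemma~\ref{l.moment} with $z<y<z_*$ gives uniform integrability. It also shows that if $z_*>1$, then $\sum_k\alpha_k=1$ and $\Lambda$ is analytic for $|z|<z_*$.

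(ii) The first claim is part of Lemma~\ref{l.thin}. The case $a=0$ is (i) with $z=0$, since $I_*(0)=-\Lambda(0)$. For $a>0$ we use the G\"artner--Ellis argument \cite[Section~2.3]{DZ}.

The function $F(\lambda)=\Lambda(e^\lambda)$, $\lambda<\log z_*$, is analytic, and it is convex by (i). It satisfies $F'(-\infty)=0$ and $F'(0)=1$. So $F'$ increases strictly from $0$ to $a_*>1$. For $b=F'(\lambda)$ we have $I_*(b)=\lambda b-F(\lambda)$, and $\lambda$ has the sign of $b-1$. Markov's inequality for $e^{\lambda N_t}$, with $b=a$, gives the upper bound.

For the lower bound, weight the measure by $e^{\lambda N_t}$ and normalise. Under the new measure, $\frac1v\log\EE e^{hN_t}\to F(\lambda+h)-F(\lambda)$ for small $|h|$. Hence $N_t/v\to b$ in probability, by Markov's inequality. Removing the weight gives, for every $\delta>0$,
$$
\PP(|N_t/v-b|<\delta\mid B_n)\ge\exp\big(-v(I_*(b)+|\lambda|\delta+o(1))\big).
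$$
Take $b<a$ if $a<1$ and $b>a$ if $a\ge1$. Let $\delta\to0$ and then $b\to a$.
\end{proof}

\section{Proofs of Theorems~\ref{t.nonper} and~\ref{t.per}}

\begin{proof}[Proof of Theorem~\ref{t.nonper}]
(i) Fix $K$. For large $n$, any two visits are almost surely more than $K$ apart. Lemma~\ref{l.thin} therefore gives $\PP^*(N_n\ge2)\to0$, so $\vartheta_*=0$. It also gives
\begin{equation}\label{e.noreturn}
\PP(N_{2n}=0\mid B)\to1\quad\text{uniformly over }B\in\cF_0\text{ with }B\subset H_0,\ \PP(B)>0 .
\end{equation}
Thus $\alpha_1=1$ and $\Lambda(z)=z-1$, and Theorem~\ref{t.main} applies.

(ii) We first consider the return times of $(X_j)$ given $H_0$. Fix values of $R_1,\dots,R_{k-1}$ which have positive probability, and let $G(s)$ be the conditional probability that $R_k>s$. After a time shift, $G(s)=\PP(N_s=0\mid B)$ with $B$ as in \eqref{e.noreturn}. Use \eqref{e.noreturn} for $s\le2n$, and Proposition~\ref{p.main} with $z=0$ for $s\ge2n$. We obtain
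$$
|\log G(s)+s\mu_n|\le\delta_n(1+s\mu_n)\qquad\text{for all integers }s\ge0,
$$
where $\delta_n\to0$ depends neither on $k$ nor on the fixed values.

Given the $\xi_k$, define inductively $R_k=\min\{s\ge1:-\log G(s)\ge\xi_k\}$, where $G$ belongs to the values already constructed. This sequence has the correct law. From $-\log G(R_k-1)<\xi_k\le-\log G(R_k)$ we get
$$
(1-\delta_n)\mu_n(R_k-1)-\delta_n\le\xi_k\le(1+\delta_n)\mu_nR_k+\delta_n .
$$
For large $n$ this is the claim, with $\epsilon_n=2(\delta_n+\mu_n)$.

In the right mixing case, $(R_1,\dots,R_k)$ under $\mu_{U_n}$ has the law of $(R_k,\dots,R_1)$ for the reversed process. Indeed both laws are given by the measure of the same pattern of visits, divided by $\mu_n$. So the required coupling exists for the first $k$ terms, for every $k$. The marginals are fixed and the inequalities are closed conditions, so a weak limit point as $k\to\infty$ couples the infinite sequences.
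\end{proof}

Now let $x$ have minimal period $m$ and let $U_n=A_n(x)$. If $m\nmid j$, the names of $x$ and $T^jx$ differ somewhere. Hence for fixed $K$, large $n$ and $1\le j\le K$,
\begin{equation}\label{e.overlap}
A_n(x)\cap T^{-j}A_n(x)=\begin{cases}A_{n+j}(x)&\text{if }m\mid j,\\ \varnothing&\text{otherwise.}\end{cases}
\end{equation}
Let $W$ be the word of $A_m(x)$, and put
$$
\omega_k=\PP^*(X_1\cdots X_{km}=W^k),\qquad E_k=H_m\cap H_{2m}\cap\dots\cap H_{km}.
$$

\begin{lemma}\label{l.run}
We have $\vartheta_*=\lim_k\omega_k^{1/k}$, and $\PP^*(E_k)\ge\vartheta_*^k$ for all $n$ and $k$.
\end{lemma}

\begin{proof}
Both $\omega_k$ and $\PP^*(E_k)$ are submultiplicative in $k$, so their $k$th roots converge to their infima. Let $\omega=\lim_k\omega_k^{1/k}$.

Fix $K$ and let $n\ge K$ be large. If $N_K\ge k+2$, then by \eqref{e.overlap} the last of these visits occurs after time $(k+1)m$. So $X_1\cdots X_{(k+1)m}$ is a subword of $WWW\cdots$, and it contains $W^k$ starting at one of its first $m$ places. Thus $\PP^*(N_K\ge k+2)\le m\omega_k$. Lemma~\ref{l.thin}, with $K\to\infty$, gives $\vartheta_*^{k+2}\le m\omega_k$. Hence $\vartheta_*\le\omega$.

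Conversely, the word of $U_n$ occurs in $W^{k+n}$ ending at some position $j\in[n,n+m-1]$, and again ending at $j+m,\dots,j+km$. Conditioning on $\cF_j$ gives $\omega_{k+n}\le\PP^*(E_k)$. Keeping $n$ fixed, we find
$$
\inf_k\PP^*(E_k)^{1/k}=\lim_k\PP^*(E_k)^{1/k}\ge\omega .
$$
Since $E_k\subset\{N_n\ge k\}$ for $n\ge km$, this also shows $\vartheta_*\ge\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.per}]
We have $\mu(A_{n+um}(x))/\mu_n\to\vartheta^u$ for each $u$. By \eqref{e.overlap} and Lemma~\ref{l.thin}, $\alpha_k=(1-\vartheta)\vartheta^{k-1}$ and $\vartheta_*<1$. Also $\omega_k\ge\mu(A_{km}(x))$ and $\mu(A_{km}(x))^{1/k}\to\vartheta$, so $\vartheta_*\ge\vartheta$. The formulas for $\Lambda$ and $a_*$ follow.

(i) For $1\le z<z_*$, Proposition~\ref{p.main} gives $\EE^*z^{N_t}\le e^{v(\Lambda(z)+o(1))}$. Markov's inequality then gives $\PP^*(D(a))\le e^{-v(I_*(a)+o(1))}$. For $a<a_*$ the matching lower bound follows from Theorem~\ref{t.main}, as $\PP^*\ge\PP$.

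Let $a\ge a_*$, so that $\vartheta_*>\vartheta$. We place the surplus of visits in one initial cluster. Take $1\le b<a_*$ and $k=\lceil(a-b)v\rceil$. Suppose that $\ell=\cO(v)$ and that $B\in\cF_\ell$ has positive probability and is contained in $\{N_\ell\ge k\}$. Then $\ell+2n=o(t)$. Apply the conditional form of Theorem~\ref{t.main} to the interval $(\ell+2n,t]$. Since $I_*$ is continuous, we get
\begin{equation}\label{e.concat}
\PP(D(a)\mid B)\ge\PP(N(\ell+2n,t]\ge bv\mid B)\ge e^{-v(I_*(b)+o(1))}.
\end{equation}
By Lemma~\ref{l.run} there is $B'\in\cF_0$ with $\PP(E_k\mid B')\ge\vartheta_*^k/2$. Taking $B=B'\cap E_k$ and $\ell=km$ yields
$$
\liminf_{n\to\infty}\frac1v\log\PP^*(D(a))\ge-I_*(b)-(a-b)\log z_* .
$$
As $b\nearrow a_*$, the right side tends to $-(a\log z_*-\Lambda(z_*))=-I_*(a)$.

(ii) In view of (i) and Theorem~\ref{t.main}, it remains to show that $\mu(D(a))\ge e^{-v(I(a)+o(1))}$ for $a\ge1$. Fix $k$ and consider the smaller holes $V_n=A_n(x)\setminus A_{n+km}(x)$, of depth $n+km$. All but $km$ symbols of their words are prescribed, so they are thin by the bound on cylinders in the proof of Lemma~\ref{l.thin}. Their measures satisfy $\mu(V_n)/\mu_n\to1-\vartheta^k$.

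Fix $K\ge km$ and let $n$ be large. By \eqref{e.overlap}, a point of $A_{n+um}(x)\setminus A_{n+(u+1)m}(x)$ with $0\le u<k$ returns to $V_n$ exactly $u$ times within $K$ steps. In particular there are at most $k$ visits to $V_n$ in any $K$ steps. Lemma~\ref{l.thin} shows that these holes have $z_*=\infty$. Their limit function, normalised by $v=t\mu_n$, is
$$
\Lambda^{(k)}(z)=(z-1)(1-\vartheta)\sum_{u=0}^{k-1}(\vartheta z)^u .
$$
Choose $1<z<1/\vartheta$ with $b:=z\Lambda'(z)>a$. Then $b_k:=z(\Lambda^{(k)})'(z)\to b$, so $b_k>a$ for large $k$. Every visit to $V_n$ is a visit to $U_n$. Hence Theorem~\ref{t.main}(ii) for $V_n$ gives
$$
\liminf_{n\to\infty}\frac1v\log\mu(D(a))\ge-\big(b_k\log z-\Lambda^{(k)}(z)\big).
$$
The right side tends to $-I(b)$ as $k\to\infty$. Now let $b\searrow a$.

(iii) If $\mu$ is $\psi$-mixing, then $\omega_k\le2\mu(A_{(k-j)m}(x))$ for a fixed $j$. So $\vartheta_*\le\vartheta$. In the other case fix an integer $L\ge2$. Ignoring the first $jm$ symbols and using \eqref{e.mix} gives
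$$
\omega_{Lj}\le\mu(A_{(L-1)jm}(x))+\phi(j).
$$
Take $(Lj)$th roots along a sequence with $\phi(j)^{1/j}\to0$. This gives $\vartheta_*\le\vartheta^{1-1/L}$, and $L$ is arbitrary.
\end{proof}

\section{Large deviations for metric balls}

The number of visits is monotone in the hole. We can therefore use the approximation of balls by unions of cylinders from \cite[Section~4]{HY}. In this section $N_t$ counts visits to $B_r(x)$, and limits are taken as $r\to0$ with $v=t\mu(B_r(x))\to\infty$.

\begin{thm}\label{t.balls}
Let $T$ be a continuous map of a metric space and let $\mu$ be right $\phi$-mixing. Assume that for some $\varpi,d>0$ and $1<w<\varpi d$,
$$
\diam\cA^n=\cO(n^{-\varpi}),\qquad0<\mu(B_r(x))=\cO(r^d),\qquad\frac{\mu(B_{r+r^w}(x))}{\mu(B_{r-r^w}(x))}\to1 .
$$

\noindent{\rm(i)} If $x$ is non-periodic, then $\frac1v\log\mu(D(a))\to-(a\log a-a+1)$ for all $a\ge0$.

\noindent{\rm(ii)} Let $x$ be periodic and interior to every $A_k(x)$, and assume that the limits $\alpha_k=\lim_K\lim_r\mu_{B_r(x)}(N_K=k-1)$ exist. Then both limits of Theorem~\ref{t.main} hold for the balls, with the value $\vartheta_*<1$ of the cylinders at $x$.
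\end{thm}

\begin{proof}
It suffices to consider a sequence of radii, and we may pass to subsequences. Choose $n$ of order $r^{-w/\varpi}$ with $\diam\cA^n<r^w$. Let $U_n^-$ be the union of the $n$-cylinders contained in $B_r(x)$, and $U_n^+$ the union of those which meet it. Then $\mu(U_n^\pm)/\mu(B_r(x))\to1$. The set $(U_n^\pm)^j$ lies in a ball about $x$ of radius $r+\cO(j^{-\varpi})$. Hence
$$
\sum_{j=K}^n\mu((U_n^\pm)^j)=\cO(r^{d-w/\varpi}+K^{1-\varpi d}),
$$
so both sequences of holes are thin.

In case (i), continuity of $T$ gives $\tau(U_n^\pm)\to\infty$, and Theorem~\ref{t.nonper} applies to $U_n^\pm$.

In case (ii), Lemma~\ref{l.thin} shows that $U_n^\pm$ have the same $\alpha_k$ as the balls. For every $K'$ we eventually have $A_n(x)\subset U_n^\pm\subset A_{K'}(x)$. By the first inclusion, the index $\vartheta_*$ of $U_n^\pm$ is at least that of the cylinders. By the second, the reversed words of $U_n^\pm$ end with the reversed word of $A_{K'}(x)$. This is all that the proof of $\vartheta_*\le\omega$ in Lemma~\ref{l.run} uses. So the two indices agree, and Theorem~\ref{t.main} applies to $U_n^\pm$.

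In both cases the count for $B_r(x)$ lies between the counts for $U_n^-$ and $U_n^+$. The claim follows since the rate function is continuous.
\end{proof}

\section{Examples}

\subsection{Subshifts of finite type}

Let $\mu$ be the equilibrium state of a H\"older potential $f$ on a topologically mixing subshift of finite type. It is $\psi$-mixing \cite{Bow}. At a point of minimal period $m$ one has $\vartheta=\exp(\sum_{j<m}f(T^jx)-mP(f))$, where $P(f)$ is the pressure \cite[Section~6.1]{HY}. So for cylinders the large deviation limit exists at every point and for every $a\ge0$. The rate function is the Poisson one at non-periodic points and the P\'olya--Aeppli one at periodic points.

\subsection{A hidden Markov measure with a phase transition}

The construction is in the spirit of the Doeblin chains of \cite{BJV,BD}. It hides long cycles which are hard to enter but comparatively easy to follow.

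\begin{proof}[Proof of Theorem~\ref{t.sharp}]
The states are the pairs $(L,i)$ with $L\ge1$ and $i\in\mathbb Z/L\mathbb Z$. The weights
$$
\pi(L,i)=(1-\vartheta)^2\vartheta^{L-1}
$$
sum to one. At each step the chain moves from $(L,i)$ to $(L,i+1)$ with probability $p$. With probability $1-p$ it is redrawn independently from $\pi$. Both moves preserve $\pi$. The output is $1$ if $i=0$ and $0$ otherwise. Let $\mu$ be the law of the stationary output.

After a redraw the chain is stationary and independent of its past. Hence $\mu$ is left $\phi$-mixing with $\phi(k)\le p^k$. The reversed chain has the same form with $i-1$ in place of $i+1$. The reflection $i\mapsto-i$ does not change the output, so the output process is reversible and also right $\phi$-mixing.

A cycle of length $L$ has $\max(L-j,0)$ starting points from which the rotation outputs $j$ zeros. Their total weight is
$$
(1-\vartheta)^2\sum_{L>j}(L-j)\vartheta^{L-1}=\vartheta^j .
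$$
Given the times of the redraws, the stretches between them are independent. Hence $\mu_n=\vartheta^n$. Decomposing according to the first redraw gives $\omega_k\le\sum_{j=0}^kp^j\vartheta^{k-j}\le(k+1)p^k$. By Lemma~\ref{l.run}, $\vartheta_*\le p$.

Let $L>n$, let $\ell$ be a multiple of $L$, and let $B\in\cF_\ell$ be the event $X_1\cdots X_\ell=(0^{L-1}1)^{\ell/L}$. It occurs if the chain is at $(L,0)$ at time $0$ and is not redrawn for $\ell$ steps. Thus
\begin{equation}\label{e.cycle}
\PP(B)\ge(1-\vartheta)^2\vartheta^{L-1}p^\ell,\qquad N_\ell\ge\ell(1-n/L)\ \text{ on }B .
\end{equation}

(i) Take $L=n^2$ and $\ell=L\lfloor t/L\rfloor$. Since $t\ge\vartheta^{-n}$ eventually, \eqref{e.cycle} gives $\EE z^{N_t}\ge(pz)^{t(1+o(1))}$ for $z>1/p$. Hence $\frac1v\log\EE z^{N_t}\to\infty$. By Theorem~\ref{t.main} this forces $z_*\le1/p$, and therefore $\vartheta_*=p$.

(ii) By Theorem~\ref{t.per}(ii) we only need a lower bound on $\mu(D(a))$ for $a>a_*$. Let $1\le b<a_*$ and put
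$$
k=\lceil(a-b)v\rceil,\qquad L=\lceil\sqrt{nv}\,\rceil,\qquad\ell=L\lceil k/(L-n)\rceil .
$$
Then $n=o(L)$, $L=o(v)$ and $\ell=k+o(v)$. By \eqref{e.cycle}, $N_\ell\ge k$ on $B$ and $\PP(B)\ge p^{k+o(v)}$. Now \eqref{e.concat} gives
$$
\liminf_{n\to\infty}\frac1v\log\mu(D(a))\ge-I_*(b)-(a-b)\log z_* ,
$$
and the right side tends to $-I_*(a)$ as $b\nearrow a_*$.

(iii) Fix an integer $u$ and take $t=\lceil u/\mu_n\rceil$. By Proposition~\ref{p.main}, $\EE z^{N_t}\to e^{u\Lambda(z)}$ for $z\in[0,1]$. So $N_t$ converges in law to a P\'olya--Aeppli variable $Y_u$, whose generating function is $e^{u\Lambda(z)}$ for all $0\le z<1/\vartheta$. By Markov's inequality,
$$
\limsup_{n\to\infty}\mu(D(a))\le\PP(Y_u\ge au)\le e^{-uI(a)} .
$$
If $u=u_n$ tends to infinity slowly enough, then $\limsup_n\frac1v\log\mu(D(a))\le-I(a)$. The reverse inequality is Theorem~\ref{t.per}(ii).
\end{proof}

\end{document}
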